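\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{euscript}
\usepackage{enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\dfn}{\textbf}
\newcommand{\cC}{{\EuScript C}}
\newcommand{\cU}{{\EuScript U}}
\newcommand{\cO}{{\EuScript O}}
\newcommand{\sPre}{sPre}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\map}{\rightarrow}
\newcommand{\bd}[1]{\partial\Delta^{#1}}
\newcommand{\pp}{\mathbin{\Box}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\CH}{CH}

\numberwithin{equation}{subsection}

\begin{document}

\title{A short construction of the flasque model structure}
\author{Claude}
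\date{Autonomous unpublished manuscript}


\begin{abstract}
Isaksen's flasque model structure on simplicial presheaves can be built in a
few lines if one changes its generating cofibrations. The resulting proof
works over every small category and shows that the structure is always
simplicial. We recover the original generators when intersections of
subobjects exist, as the original proof tacitly requires. Without such a
hypothesis they can fail to generate, even for smooth schemes over a field.
\end{abstract}

\maketitle

\section{Introduction}

Simplicial presheaves on a small category $\cC$ carry a flasque model
structure, which sits between the projective and the injective ones. Its weak
equivalences are objectwise. A presheaf is fibrant when restriction from an
object of $\cC$ to any finite union of subobjects is a Kan fibration. The
existence of this structure is the main theorem of Isaksen's paper
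\cite[Thm.~3.7]{I}; the local and motivic flasque structures are obtained from
it by localization. Our purpose is to give a simpler proof of that theorem.

The flasque fibrations are defined by lifting against a set $J$ of maps made
from finite unions and horns. Replacing horns by boundaries gives a set $I$,
the natural candidate for the generating cofibrations. With this choice, the
construction depends on proving that acyclic flasque fibrations lift against
$I$, and so on understanding mapping spaces out of unions.

We use instead the set $I_0 \cup J$, where $I_0$ is the set of generating
projective cofibrations. Lifting against $J$ says that a map is a flasque
fibration, and lifting against $I_0$ then says that it is acyclic. So the step
that carried the difficulty becomes immediate, and the small object argument
does the rest. All that this uses about a union of subobjects of $X$ is that
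it injects into $X$.

The proof in \cite{I} has two inductions over unions, one for acyclic
fibrations and one for smallness. It reaches the simplicial axiom through a
pushout product theorem for two maps of presheaves and internal function
objects, for which $\cC$ needs finite products. Our construction of the proper
simplicial model structure uses none of these steps. Once the structure is
available, one short induction shows that $I$ also generates.

That last assertion needs some care. The proof of \cite[Lem.~3.9]{I} treats the
intersection of two subobjects as an object of $\cC$. If the theorem is read
with this assumption, then we prove all of it. If it is read for an arbitrary
small category, with intersections formed as presheaves, then we prove all of
it except the assertion that $I$ generates, and we show that this assertion is
false. The counterexamples occupy Section \ref{sctn:examples} and play no part
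in the proof.

\subsection{Related work}

The definitions and the statement of the theorem come from \cite{I}, which
builds on Brown and Gersten \cite{BG} and Jardine \cite{J1}. We also keep
Isaksen's arguments for properness and for the acyclicity of $J$-cell
complexes, and his way of writing a union as a pushout.

Putting the generating acyclic cofibrations among the generating cofibrations
is not a new idea. The closest precedent that we know is Hovey's construction
of model structures on chain complexes from flasqueness conditions
\cite[\S 3]{Ho2}. Unions of generating sets are also used by Intermont and
Johnson \cite{IJ} and by Corrigan-Salter \cite{CS}, and Muro \cite{Mu} enlarges
both generating sets while keeping the weak equivalences. What we add is the
observation that this device removes the work from Isaksen's theorem.

Jardine \cite{J2} gives a general construction of model structures between the
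projective and injective ones; see also L\'arusson \cite[\S\S 12--13]{L}. It
starts from the cofibrations and relies on the injective model structure. It
does not identify the fibrations with the $J$-injectives, so it does not by
itself prove the theorem considered here.

The use of a direct sum of injectives in Proposition \ref{prop:counter} is
borrowed from the proof of the Bass--Papp characterization of Noetherian
rings.

\section{Simplicial presheaves}

Fix a small category $\cC$, and write $\sPre(\cC)$ for the category of
simplicial presheaves on it. Presheaves of sets, and in particular objects of
$\cC$, are regarded as discrete simplicial presheaves. Limits, colimits,
tensors $F \otimes K$ and cotensors $F^K$ with a simplicial set $K$ are all
formed objectwise. The simplicial mapping spaces satisfy $\Map(X,F) = F(X)$ for
$X$ in $\cC$.

Given maps $i: A \map B$ and $p: F \map G$ of simplicial presheaves and a map
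$g: K \map L$ of simplicial sets, we write
\begin{align*}
i \pp g &: (B \otimes K) \amalg_{A \otimes K} (A \otimes L) \map B \otimes L, \\
\Map(i,p) &: \Map(B,F) \map \Map(B,G) \times_{\Map(A,G)} \Map(A,F), \\
p^g &: F^L \map G^L \times_{G^K} F^K
\end{align*}
for the induced maps. We use the last notation also when $p$ is a map of
simplicial sets. By adjointness, $i \pp g$ lifts against $p$ exactly when $g$
lifts against $\Map(i,p)$, and $\Map(i,p^g) \cong \Map(i,p)^g$.

Let $S$ be a set of maps. An \dfn{$S$-injective} is a map with the right
lifting property against $S$, and an \dfn{$S$-cofibration} is a map with the
left lifting property against the $S$-injectives. Among the $S$-cofibrations
are the \dfn{relative $S$-cell complexes}, that is, the transfinite composites
of cobase changes of maps in $S$.

The proof relies on two standard facts, both of which can be found in
\cite{Hi}.

\begin{enumerate}
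\item
Simplicial sets form a proper simplicial model category, generated by the
boundary inclusions $\bd{n} \map \Delta^n$ and the horn inclusions
$\Lambda^{n,k} \map \Delta^n$. In particular, if $q$ is a Kan fibration and $g$
is a monomorphism, then $q^g$ is a Kan fibration, which is acyclic if $q$ or
$g$ is.
\item
Every simplicial presheaf is small with respect to some cardinal, so the small
object argument applies to every set $S$ of maps in $\sPre(\cC)$. Thus every
map is a relative $S$-cell complex followed by an $S$-injective, and every
$S$-cofibration is a retract of a relative $S$-cell complex.
\end{enumerate}

Let $I_0$ consist of the maps $X \otimes \bd{n} \map X \otimes \Delta^n$ for
$X$ in $\cC$ and $n \geq 0$. The $I_0$-injectives are the objectwise acyclic
Kan fibrations. The \dfn{projective} and \dfn{injective} model structures both
have the objectwise weak equivalences. Their cofibrations are the
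$I_0$-cofibrations and the monomorphisms, respectively. We need their existence
only in order to state part (b) of the theorem.

\section{Objectwise flasque model structure}

\begin{defn}
For a finite, possibly empty, collection $\cU$ of monomorphisms $U_i \map X$ in
$\cC$, let $\cup \cU$ be the union of the subpresheaves $U_i$ of $X$. We call
$u: \cup \cU \map X$ a \dfn{union inclusion}. Letting $u$ range over all union
inclusions, put
\begin{align*}
I &= \{ u \pp (\bd{n} \map \Delta^n) : n \geq 0 \}, \\
J &= \{ u \pp (\Lambda^{n,k} \map \Delta^n) : n \geq 1,\ 0 \leq k \leq n \}.
\end{align*}
\end{defn}

The presheaf $\cup \cU$ agrees with the coequalizer of \cite[Defn.~3.1]{I}. The
empty collection gives the union inclusion $\emptyset \map X$, so $I$ contains
$I_0$.

\begin{defn}
The \dfn{flasque fibrations} are the $J$-injectives. Equivalently, they are the
maps $p$ such that $\Map(u,p)$ is a Kan fibration for every union inclusion
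$u$. The \dfn{flasque cofibrations} are the maps that lift against every
objectwise acyclic flasque fibration.
\end{defn}

\begin{defn}
We say that $\cC$ \dfn{has intersections} if, for all monomorphisms $U \map X$
and $V \map X$ in $\cC$, the presheaf $U \cap V = U \times_X V$ is
representable or empty.
\end{defn}

This holds whenever the fiber products $U \times_X V$ exist in $\cC$.

\begin{thm}
\label{thm:main}
Let $\cC$ be any small category.
\begin{enumerate}[(a)]
\item
There is a proper cellular model structure on $\sPre(\cC)$ with the flasque
cofibrations, the objectwise weak equivalences and the flasque fibrations. Its
cofibrations are generated by $I_0 \cup J$ and its acyclic cofibrations by $J$.
\item
The identity functors from the projective structure to the flasque structure,
and from the flasque structure to the injective structure, are left Quillen
equivalences.
\item
The flasque model structure is simplicial.
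\item
If $\cC$ has intersections, then (a) also holds with $I$ in place of
$I_0 \cup J$.
\end{enumerate}
\end{thm}

\begin{proof}
Taking $u$ to be $\emptyset \map X$ shows that a flasque fibration is an
objectwise Kan fibration. It is therefore objectwise acyclic exactly when it is
an $I_0$-injective. In other words,
\begin{equation}
\label{eq:key}
\{ \text{objectwise acyclic flasque fibrations} \}
= \{ (I_0 \cup J)\text{-injectives} \}.
\end{equation}
So the flasque cofibrations are the $(I_0 \cup J)$-cofibrations, and the small
object argument factors any map as a flasque cofibration followed by an
objectwise acyclic flasque fibration.

At each object of $\cC$, a map in $J$ is a disjoint union of identity maps and
horn inclusions. Hence relative $J$-cell complexes are objectwise acyclic
monomorphisms. They are flasque cofibrations because $J \subseteq I_0 \cup J$.
The small object argument for $J$ thus gives the other factorization.

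One lifting axiom is the definition of flasque cofibration. For the other, let
$f$ be an objectwise acyclic flasque cofibration, and write $f = pi$ with $i$ a
relative $J$-cell complex and $p$ a flasque fibration. Then $p$ is objectwise
acyclic, so $f$ lifts against $p$. This makes $f$ a retract of $i$, so $f$
lifts against all flasque fibrations. The limit, retract and two-out-of-three
axioms are clear. We now have a model structure generated by $I_0 \cup J$ and
$J$.

Its cofibrations are monomorphisms because the generators are, and its
fibrations are objectwise Kan fibrations. Properness is therefore inherited
objectwise from simplicial sets. Its cofibrations also include the
$I_0$-cofibrations. This gives (b), since the three structures have the same
weak equivalences.

Part (c), cellularity, and part (d) are Lemmas \ref{lem:simplicial},
\ref{lem:cellular} and \ref{lem:I} below.
\end{proof}

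The first lemma is the cotensor form of axiom SM7.

\begin{lemma}
\label{lem:simplicial}
Let $p$ be a flasque fibration and $g$ a monomorphism of simplicial sets. Then
$p^g$ is a flasque fibration. It is objectwise acyclic if $p$ is objectwise
acyclic or $g$ is acyclic.
\end{lemma}

\begin{proof}
For each union inclusion $u$, the map $\Map(u,p^g) \cong \Map(u,p)^g$ is a Kan
fibration because $\Map(u,p)$ is one. For each $X$ in $\cC$, the map
$p^g(X) = p(X)^g$ is acyclic if the Kan fibration $p(X)$ or the monomorphism
$g$ is.
\end{proof}

A model category with generating sets $S$ and $J$ is \dfn{cellular}
\cite[Defn.~12.1.1]{Hi} if its cofibrations are effective monomorphisms, the
domains of $J$ are small relative to $S$, and the domains and codomains of $S$
are compact. For an object $W$ to be compact, it suffices that every map from
$W$ to a presented relative $S$-cell complex factor through a subcomplex with
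finitely many cells.

\begin{lemma}
\label{lem:cellular}
These conditions hold for $S = I_0 \cup J$ and for $S = I$.
\end{lemma}

\begin{proof}
In a presheaf category, all monomorphisms are effective and all objects are
small. The maps in $S$ are monomorphisms, so the subcomplexes of a presented
relative $S$-cell complex are subpresheaves, and a union of subcomplexes is a
subcomplex.

Each domain or codomain $W$ of a map in $S$ is generated, as a presheaf on
$\cC \times \Delta$, by finitely many elements. So the image of any map from
$W$ to the complex lies in the base together with finitely many cells. In
particular, each cell is attached to the base and finitely many earlier cells.
By transfinite induction every cell lies in a finite subcomplex, and hence so
does the image of $W$.
\end{proof}

This completes parts (a), (b) and (c), and we may use them to prove (d).

\begin{lemma}
\label{lem:cofibrant}
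A union inclusion $u: A \map X$ with flasque cofibrant domain is a flasque
cofibration.
\end{lemma}

\begin{proof}
Let $p: F \map G$ be an objectwise acyclic flasque fibration. The weak
equivalence $p(X)$ factors as
\[
F(X) \xrightarrow{\ \Map(u,p)\ } G(X) \times_{\Map(A,G)} \Map(A,F)
\longrightarrow G(X).
\]
The second map is a base change of $\Map(A,F) \map \Map(A,G)$, which is an
acyclic fibration by (c). So the Kan fibration $\Map(u,p)$ is acyclic. It is
then surjective on vertices, which says that $u$ lifts against $p$.
\end{proof}

\begin{lemma}
\label{lem:I}
If $\cC$ has intersections, then the $I$-injectives are the objectwise acyclic
flasque fibrations.
\end{lemma}

\begin{proof}
We show by induction on the size of $\cU$ that every $\cup \cU$ is flasque
cofibrant, the empty case being trivial. Write $\cup \cU = A \cup V$, where $V$
is one member of $\cU$ and $A$ is the union of the others. Both $A \subseteq X$
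and $A \cap V \subseteq V$ are unions of smaller collections, so they are
cofibrant. By Lemma \ref{lem:cofibrant}, $A \cap V \map V$ is a cofibration. So
is its cobase change $A \map A \cup V$, and the induction is complete.

By Lemma \ref{lem:cofibrant} and (c), all maps in $I$ are now cofibrations, so
objectwise acyclic flasque fibrations are $I$-injectives. Conversely, if $p$ is
an $I$-injective, then every $\Map(u,p)$ is an acyclic Kan fibration. These
maps include the maps $p(X)$, so $p$ is an objectwise acyclic flasque
fibration.
\end{proof}

The proof of Theorem \ref{thm:main} is finished.

\begin{remark}
The proofs of (a), (b) and (c) are unchanged if one allows only some of the
collections $\cU$, as long as the empty ones are kept. For these parts, the
variants in \cite[Rem.~3.4]{I} therefore need no closure under subcollections
or base change.
\end{remark}

\begin{remark}
Two other useful properties from \cite{I} hold whether or not $\cC$ has
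intersections. First, every monomorphism of $\cC$ is a flasque cofibration, by
Lemma \ref{lem:cofibrant}.

Second, if $\cC$ has finite products, then the pushout product axiom holds for
the cartesian product. It is enough to check this on generators
\cite[Cor.~4.2.5]{Ho1}. As in \cite[Prop.~3.14]{I}, the pushout product of
$u \pp g$ and $u' \pp g'$ is $(u \pp u') \pp (g \pp g')$, and $u \pp u'$ is
again a union inclusion. If either generator is in $J$, then $g \pp g'$ is an
acyclic monomorphism, so the product lifts against flasque fibrations. If both
are in $I_0$, then the product is an $I_0$-cofibration.
\end{remark}

\subsection{The set $I$ does not always generate}
\label{sctn:examples}

We end by showing that the hypothesis of Theorem \ref{thm:main}(d) cannot be
dropped. We use the Dold--Kan correspondence, together with the fact that a map
of simplicial abelian groups is a Kan fibration if it is surjective on
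normalized chains in positive degrees \cite[\S III.2]{GJ}. For a presheaf $M$
of abelian groups and a presheaf $A$ of sets, $M(A)$ denotes the group of maps
$A \map M$.

\begin{prop}
\label{prop:counter}
Let $U \map X$ and $V \map X$ be monomorphisms in $\cC$. Suppose that
$U \cap V$ is the union of a sequence $R_0 \subseteq R_1 \subseteq \cdots$ of
proper subpresheaves. Then the map $U \cup V \map X$, which belongs to $I$, is
not a flasque cofibration.
\end{prop}

\begin{proof}
Embed $\Z[X]/\Z[R_n]$ in an injective presheaf $E_n$ of abelian groups. The
resulting section $e_n \in E_n(X)$ vanishes on $R_n$ but not on $U \cap V$. Let
$F$ be the presheaf of simplicial abelian groups whose normalized complex is
the short exact sequence
\[
\textstyle \bigoplus_n E_n \longrightarrow \prod_n E_n \longrightarrow Q
\]
in degrees $2$, $1$ and $0$, where $Q$ is the cokernel. Then $F$ is objectwise
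contractible.

Let $A \map Y$ be a union inclusion. Each map $E_n(Y) \map E_n(A)$ is
surjective by injectivity. The same follows for $\prod_n E_n$, and also for
$\bigoplus_n E_n$, since $A$ is finitely generated and any map from it lands in
a finite sum. Normalized chains are defined by kernels, so the normalized
complex of $\Map(A,F)$ is the displayed complex evaluated on $A$. Hence
$\Map(Y,F) \map \Map(A,F)$ is a Kan fibration. This shows that $F \map *$ is an
objectwise acyclic flasque fibration.

The class $e \in Q(X)$ of $(e_n)$ vanishes on every $R_m$, and so on
$U \cap V$. Thus $e|_U$ and $0|_V$ glue to an element of $Q(U \cup V)$, that
is, to a map $U \cup V \map F$. Suppose that it has an extension to $X$,
represented by $(s_n) \in \prod_n E_n(X)$. For large $n$ we have
$s_n|_U = e_n|_U$ and $s_n|_V = 0$. Then $e_n$ vanishes on $U \cap V$, which is
a contradiction.
\end{proof}

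\begin{example}
Let $\cC$ be the poset with elements $X, U, V, W_0, W_1, \ldots$, whose order
is generated by $W_n < U < X$ and $W_n < V < X$. The proposition applies with
$R_n = W_0 \cup \cdots \cup W_n$.
\end{example}

\begin{example}
Let $\cC$ be a skeleton of the category of smooth separated schemes of finite
type over a field. Take $X = \A^5$, whose coordinates we view as a $2 \times 2$
matrix $m$ and a scalar $t$. Put $U = \{ t = 0 \}$ and $V = \{ t = \det m \}$.
A section of $U \cap V$ over $T$ is a $2 \times 2$ matrix of functions on $T$
with determinant zero. Let $R_n$ consist of the pullbacks of sections of
$U \cap V$ over smooth schemes of dimension at most $n$. These subpresheaves
exhaust $U \cap V$, and we claim that each is proper.

Choose $N > n$ with $N \geq 2$. Let $T$ be the total space of
$\cO(-1)^{\oplus 2}$ over $\P^N$, and let $L$ be the pullback of $\cO(-1)$ to
$T$. The two tautological sections of $L$ and two of the homogeneous
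coordinates give a matrix
\[
m_T: \cO^2 \map L \map \cO^2
\]
of determinant zero, whose vanishing locus has codimension two. Suppose that
$m_T = f^* m_Y$, where $f: T \map Y$ has smooth target and $\det m_Y = 0$. We
may assume that $Y$ is connected. On the open set where $m_Y$ is nonzero, its
image is a line subbundle of $\cO^2$. Since $Y$ is smooth, this line bundle
extends to a line bundle $L_Y$ on $Y$. Outside codimension two, both $L$ and
$f^* L_Y$ are isomorphic to the image of $m_T$, so $L \cong f^* L_Y$. By
homotopy invariance of Chow groups \cite[Thm.~3.3]{F}, the class
$c_1(L)^N = f^* c_1(L_Y)^N$ is nonzero in $\CH^N(T) \cong \CH^N(\P^N)$. Hence
$\dim Y \geq N$, and $m_T$ does not lie in $R_n$.

So on smooth schemes over a field the flasque model structure exists, by
Theorem \ref{thm:main}, but $I$ is not a set of generating cofibrations for it.
\end{example}

\end{document}
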